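\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\nb}{\overline{\mathfrak{n}}}
\newcommand{\mon}{\mathfrak{b}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\csf}{\mathrm{CSF}(\Lambda)}
\newcommand{\ssyt}{\mathrm{SSYT}(\Lambda)}
\DeclareMathOperator{\rsort}{rsort}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Cor}{Cor}

\begin{document}
\title[Principal subspaces of arbitrary highest weight]{Principal subspaces of arbitrary highest weight:\\ bases, presentations and direct limits}
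\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct quasi-particle bases for the Feigin--Stoyanovsky principal subspaces of all standard modules of $\widehat{\mathfrak{sl}}_{n+1}$. Georgiev's bases of 1996 cover the highest weights $k_0\Lambda_0+k_j\Lambda_j$. For a general weight, we show that the initial conditions are linear inequalities along paths of the Dynkin diagram, whose solutions are semistandard tableaux overlaid with partitions. Linear independence comes from highest weight vectors obtained by summing over fibres of the {\em rowsort} map. We prove the presentation of principal subspaces conjectured by Sadowski, and a fermionic character formula without signs. A direct limit then yields parafermionic bases and positive formulas for the string functions of every standard module.
\end{abstract}
\maketitle

\section{Introduction}
Fix $n\geq 1$, and let $\n$ be the subalgebra of strictly upper triangular matrices in $\g=\mathfrak{sl}_{n+1}$. To a dominant integral weight $\Lambda=k_0\Lambda_0+\cdots+k_n\Lambda_n$ of $\widehat{\g}$, of level $k=\sum k_i\geq 1$, one attaches the standard module $L(\Lambda)$ and its {\em principal subspace}
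\[ W(\Lambda)=U(\n\otimes\C[t,t^{-1}])\,v_\Lambda\subset L(\Lambda). \]
These spaces were introduced by Feigin and Stoyanovsky \cite{FS}. For $n=1$ their characters are the sum sides of the Andrews--Gordon identities. For any $n$, the module $L(\Lambda)$ is a union of translates of $W(\Lambda)$, so the principal subspace determines its string functions.

Georgiev \cite{G1} built bases of $W(\Lambda)$ out of {\em quasi-particles}, the modes of powers of the simple root currents. His basis monomials obey two kinds of constraints: difference conditions, which depend only on $k$, and initial conditions, which depend on $\Lambda$. He determined the latter when $\Lambda=k_0\Lambda_0+k_j\Lambda_j$ is {\em rectangular}. For those weights he went on to obtain parafermionic bases of $L(\Lambda)$ and the Kuniba--Nakanishi--Suzuki character formula \cite{G2}. The extensions to other types \cite{BKP} also concern rectangular weights. To our knowledge, the problem of finding such bases for an arbitrary $\Lambda$ has remained open.

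More is known about characters. Ardonne, Kedem and Stone \cite{AKS} wrote the character of every $L(\Lambda)$ as a combination of fermionic sums. Its coefficients come from an inverse Kostka matrix and have both signs. For $\mathfrak{sl}_3$, the characters of all principal subspaces were found by Feigin, Feigin, Jimbo, Miwa and Mukhin \cite{FFJMM}; see also Warnaar \cite{W}. Sadowski \cite{S2} treated the weights $k_i\Lambda_i+k_{i+1}\Lambda_{i+1}$ in any rank. Primc \cite{P} gave monomial bases of all standard modules of a different kind, based on a commutative subalgebra.

A companion problem asks for the defining relations of $W(\Lambda)$. Calinescu, Lepowsky and Milas solved it for $\mathfrak{sl}_2$ \cite{CLM1} and at level one \cite{CLM2}. Sadowski \cite{S1} solved it for $\mathfrak{sl}_3$ and conjectured the answer for all $n$ and $\Lambda$.

Our combinatorics has parallels in the work of Bhattacharya, Ratheesh and Viswanath \cite{BRV} on $q$-Whittaker polynomials. They index a basis of a tensor product of exterior powers by {\em column strict fillings}, project each filling to a tableau by sorting its rows, and match the fibres with the {\em partition overlays} of \cite{RRV} which label the Chari--Loktev basis \cite{CL}. A direct limit takes them to the basic representation. We need none of their theorems, but we use their language of fillings, rowsort and overlays, with rank and level interchanged: our fillings have one column for each simple root, and entries in $\{1,\ldots,k\}$. The sum over a fibre of rowsort is then a highest weight vector for $\widehat{\g}$, and each tableau supplies one set of initial conditions.

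Our main theorem (Theorem~\ref{thm:main}) gives a quasi-particle basis of $W(\Lambda)$ for every $\Lambda$, and proves Sadowski's conjecture at the same time. The basis is in bijection with overlaid tableaux, which yields a character formula with no cancellation (Corollary~\ref{cor:char}). Passing to the limit, we obtain parafermionic bases and string functions for all $L(\Lambda)$ (Theorem~\ref{thm:limit}). We treat type $A$ only.

Two further debts should be recorded. The spanning argument uses the functional model and the filtration of \cite{FS}, in the multi-colour form of \cite{AKS}. Bounds on riggings that depend on a tableau, of the same form as our numbers $\gap_{ip}$, appear in the work of Schilling and Shimozono \cite{SS} on level-restricted Kostka polynomials, where they lead to formulas by inclusion--exclusion.

Section~\ref{sec:prin} sets up quasi-particles and section~\ref{sec:csf} the combinatorics of fillings. The main results are stated in section~\ref{sec:main}. Section~\ref{sec:corr} proves spanning, section~\ref{sec:rsort} constructs the highest weight vectors, and section~\ref{sec:complete} completes the proof. Section~\ref{sec:limit} deals with the direct limit.

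\section{Principal subspaces and quasi-particles}\label{sec:prin}
\subsection{}
We write $[k]=\{1,\ldots,k\}$, $u_+=\max(u,0)$ and $(q)_m=\prod_{j=1}^m(1-q^j)$, with the convention $1/(q)_{-1}=0$. Let $\h$ be the diagonal Cartan subalgebra, $\alpha_i=\epsilon_i-\epsilon_{i+1}$ the simple roots, $Q$ the root lattice and $x_\alpha$ the root vectors. The invariant form is normalized by $(\alpha_i,\alpha_i)=2$. Let $\lambda$ be the restriction of $\Lambda$ to $\h$, so that $(\lambda,\alpha_i)=k_i$. Put $\nb=\n\otimes\C[t,t^{-1}]$, $x(m)=x\otimes t^m$ and
\[ X_i(z)=\sum_{m\in\Z}x_{\alpha_i}(m)z^{-m-1}. \]
The modes of $X_i(z)$ commute with each other. The coefficient of $z^s$ in $X_i(z)^p$ is denoted $X_{ip}[s]$, and is called a quasi-particle of {\em colour} $i$ and {\em charge} $p$. We say that $x(-m)$ has {\em depth} $m$; thus $X_{ip}[s]$ has depth $s+p$.

\subsection{}
Let $\Wt(\Lambda)$ be the $\nb$-module generated by a vector $v$ with the relations
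\begin{equation}\label{eq:rel}
\n[t]\,v=0,\qquad X_i(z)^{k+1}v=0,\qquad x_\alpha(-1)^{k+1-(\lambda,\alpha)}v=0,
\end{equation}
for $i\in[n]$ and all positive roots $\alpha$. By the first relation, each coefficient of the second is a finite sum. These relations hold for $v_\Lambda$ by integrability, so there is a surjection $\Wt(\Lambda)\to W(\Lambda)$. Sadowski's conjecture \cite{S1} says that it is an isomorphism.

Both spaces are graded. We denote by $\Wt_{\beta,d}$ and $W_{\beta,d}$ their finite-dimensional components of weight $\lambda+\beta$ and depth $d$.

\begin{lemma}\label{lem:weights}
If $\Wt_{\beta,d}\neq0$, then $d\geq(\beta,\alpha)+(\lambda,\alpha)-k$ for every positive root $\alpha$.
\end{lemma}
\begin{proof}
The space $\Wt(\Lambda)$ is spanned by PBW monomials in the $x_\gamma(-m)$, $m\geq1$, ordered so that $x_\alpha(-1)$ acts first. Such a factor contributes $(\gamma,\alpha)-m$ to $(\beta,\alpha)-d$. This equals $1$ for $x_\alpha(-1)$ and is at most $0$ otherwise. By \eqref{eq:rel}, the factor $x_\alpha(-1)$ occurs at most $k-(\lambda,\alpha)$ times.
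\end{proof}

\subsection{}
A {\em type} is a pair $(i,p)\in[n]\times[k]$. Fix any total order on types. A {\em configuration} is an array $\m=(m_{ip})$ of non-negative integers indexed by types. We regard it as a list of particles $\pi=1,\ldots,M$, with $m_{ip}$ of type $(i,p)$, arranged in the order of their types. The particle $\pi$ has colour $i(\pi)$ and charge $p(\pi)$. Define
\begin{gather*}
A(\pi,\pi')=(\alpha_{i(\pi)},\alpha_{i(\pi')})\min(p(\pi),p(\pi')),\qquad \sigma_\pi=\sum_{\pi'>\pi}A(\pi,\pi'),\\
\beta(\m)=\sum_{i,p}p\,m_{ip}\,\alpha_i,\qquad B(\m)=\frac12\sum_{i,j,p,p'}(\alpha_i,\alpha_j)\min(p,p')\,m_{ip}m_{jp'}.
\end{gather*}
A {\em rigging} of $\m$ is a sequence $\rho=(\rho_1,\ldots,\rho_M)$ of non-negative integers which is weakly decreasing along the particles of each type. Its monomial is
\begin{equation}\label{eq:mon}
\mon(\m,\rho)=X_{i(1)p(1)}[\sigma_1+\rho_1]\cdots X_{i(M)p(M)}[\sigma_M+\rho_M].
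\end{equation}
It has weight $\beta(\m)$ and depth $B(\m)+|\rho|$, where $|\rho|=\sum\rho_\pi$. The shifts $\sigma_\pi$ encode Georgiev's difference conditions. Our initial conditions are as follows.

\begin{definition}\label{def:adm}
Let $r_{ip}$ be the least of the $\rho_\pi$ with $\pi$ of type $(i,p)$, and $r_{ip}=\infty$ if $m_{ip}=0$. The pair $(\m,\rho)$ is {\em $\Lambda$-admissible} if
\begin{equation}\label{eq:adm}
\sum_{i=a}^{b}r_{i,p_i}+\sum_{i=a}^{b-1}(p_i-p_{i+1})_+\;\geq\;p_a-k+(k_a+\cdots+k_b)
\end{equation}
for all $1\leq a\leq b\leq n$ and all $p_a,\ldots,p_b\in[k]$.
\end{definition}

For $\Lambda=k_0\Lambda_0+k_j\Lambda_j$, all these inequalities follow from those with $a=b=j$. The latter read $r_{jp}\geq p-k_0$, which are Georgiev's initial conditions.

\section{Column strict fillings and overlaid tableaux}\label{sec:csf}
\subsection{}
Let $\ell_i=k_i+\cdots+k_n$ for $i\in[n]$, and $\ell_{n+1}=0$. Consider the Young diagram whose $i$th column has length $\ell_i$. A {\em filling} assigns an element of $[k]$ to each cell. Let $\csf$ be the set of fillings that increase strictly down columns, and $\ssyt\subset\csf$ the set of semistandard tableaux. For any filling $G$, let $\rsort(G)$ be the result of sorting each row into weakly increasing order.

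We identify $F\in\csf$ with its sequence of columns $F_i\subset[k]$, and put $F_{n+1}=\emptyset$. For $0\leq p\leq k$, let
\[ c^F_i(p)=|F_i\cap[p]|,\qquad \gap_{ip}(F)=c_i^F(p)-c_{i+1}^F(p). \]
Then $F$ is semistandard if and only if all its gaps are non-negative. Also $\gap_{ik}(F)=k_i$ for every $F$. The set of {\em corners} of $F$ is
\[ \Cor(F)=\{(i,p): 1\leq p<k,\ p\notin F_i,\ p+1\in F_i\}. \]
Call $c:\{0,\ldots,k\}\to\Z$ a {\em path} if $c(0)=0$ and its increments are $0$ or $1$. Columns correspond bijectively to paths, and every path satisfies
\begin{equation}\label{eq:lip}
c(p)\leq c(p')+(p-p')_+\quad\text{for all }p,p'.
\end{equation}

\subsection{Projection to tableaux}
The next proposition solves the system \eqref{eq:adm}.

\begin{proposition}\label{prop:proj}
Let $r_{ip}\in\Z_{\geq0}\cup\{\infty\}$ for each type $(i,p)$.
\begin{enumerate}
\item The inequalities \eqref{eq:adm} hold if and only if some $T\in\ssyt$ satisfies $r_{ip}\geq\gap_{ip}(T)$ for all $(i,p)$.
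\item In that case, exactly one such $T$ has $r_{ip}=\gap_{ip}(T)$ for all $(i,p)\in\Cor(T)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $T$ is as in (1). By \eqref{eq:lip},
\begin{align*}
\sum_{i=a}^b\gap_{i,p_i}(T)&=c^T_a(p_a)-c^T_{b+1}(p_b)+\sum_{i=a}^{b-1}\bigl(c^T_{i+1}(p_{i+1})-c^T_{i+1}(p_i)\bigr)\\
&\geq \ell_a-(k-p_a)-\ell_{b+1}-\sum_{i=a}^{b-1}(p_i-p_{i+1})_+,
\end{align*}
and \eqref{eq:adm} follows. Conversely, assume \eqref{eq:adm}. Put $c_{n+1}=0$ and define, for $i=n,\ldots,1$,
\begin{equation}\label{eq:greedy}
c_i(p)=\min\Bigl\{p,\ \ell_i,\ \min_{p'\in[k]}\bigl(c_{i+1}(p')+r_{ip'}+(p-p')_+\bigr)\Bigr\}.
\end{equation}
Each $c_i$ is a path, and $c_{i+1}(p)\leq c_i(p)\leq c_{i+1}(p)+r_{ip}$ for $p\in[k]$. It remains to see that $c_a(k)=\ell_a$ for each $a$. Unwinding \eqref{eq:greedy}, we find that $c_a(k)$ is the minimum of $\ell_a$ and the numbers
\[ (k-p_a)+\sum_{i=a}^br_{i,p_i}+\sum_{i=a}^{b-1}(p_i-p_{i+1})_++\min(p_b,\ell_{b+1}). \]
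If the last term is $p_b$, this number is at least $k\geq\ell_a$. If it is $\ell_{b+1}$, the number is at least $\ell_a$ by \eqref{eq:adm}. So the $c_i$ are the paths of a tableau, proving (1).

For (2), note from \eqref{eq:lip} that $c_i$ is the pointwise greatest path $c$ with $c(k)=\ell_i$ and $c(p)\leq c_{i+1}(p)+r_{ip}$ for all $p\in[k]$. If this bound were strict at a corner $p$ of $c_i$, we could raise $c_i(p)$ by one. Hence our tableau has the property in (2).

Now let $T$ be another tableau as in (1), and let $i$ be the last column in which it differs from ours. Then $c_i^T\leq c_i$. Choose $u<w$ such that these paths agree at $u$ and $w$, and differ at every point of the non-empty interval between. Then $u+1\notin T_i$ and $w\in T_i$, so $T$ has a corner $(i,p)$ with $u<p<w$. There $c^T_i(p)<c_i(p)\leq c^T_{i+1}(p)+r_{ip}$, so $T$ fails (2).
\end{proof}

\subsection{}
Let $\chi_{ip}(T)$ be $1$ if $(i,p)\in\Cor(T)$ and $0$ otherwise.

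\begin{definition}
An {\em overlaid tableau} is a triple $(T,\m,\kappa)$, where $T\in\ssyt$, $\m$ is a configuration with $m_{ip}\geq\chi_{ip}(T)$, and $\kappa=(\kappa_{ip})$ is an array of partitions such that $\kappa_{ip}$ has at most $m_{ip}-\chi_{ip}(T)$ nonzero parts.
\end{definition}

Given such a triple, pad $\kappa_{ip}$ with zeros to length $m_{ip}$ and add $\gap_{ip}(T)$ to every entry. This defines a rigging of $\m$. Proposition~\ref{prop:proj} says precisely that we obtain a bijection from overlaid tableaux to $\Lambda$-admissible pairs.

\section{The main results}\label{sec:main}
\begin{thm}\label{thm:main}
Let $\Lambda$ be any dominant integral weight of $\widehat{\mathfrak{sl}}_{n+1}$ of level $k\geq1$, and fix any total order on types.
\begin{enumerate}
\item The vectors $\mon(\m,\rho)\,v_\Lambda$, with $(\m,\rho)$ running over the $\Lambda$-admissible pairs, form a basis of $W(\Lambda)$.
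\item The map $\Wt(\Lambda)\to W(\Lambda)$ is an isomorphism. That is, \eqref{eq:rel} is a presentation of $W(\Lambda)$.
\end{enumerate}
\end{thm}

Counting overlaid tableaux, we obtain:

\begin{corollary}\label{cor:char}
For every $\Lambda$,
\[ \sum_{\beta,d}\dim W_{\beta,d}\;e^\beta q^d=\sum_{T\in\ssyt}\ \sum_{\m}\frac{e^{\beta(\m)}\,q^{B(\m)+\sum_{i,p}\gap_{ip}(T)\,m_{ip}}}{\prod_{i,p}(q)_{m_{ip}-\chi_{ip}(T)}}.\]
\end{corollary}

\begin{example}
Let $n=3$ and $\Lambda=\Lambda_1+\Lambda_3$. Here $k=2$, and there are three tableaux, with first column $\{1,2\}$ and first rows $111$, $112$, $122$. The inequalities \eqref{eq:adm} reduce to
\[ r_{12}\geq1,\qquad r_{32}\geq1,\qquad r_{11}+r_{21}+r_{31}\geq1. \]
The last one involves all three colours, although $k_2=0$. The three tableaux record whether the last of $r_{11},r_{21},r_{31}$ to be positive is the third, the second or the first.
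\end{example}

The proof of Theorem~\ref{thm:main} occupies sections~\ref{sec:corr}--\ref{sec:complete}. We show that the admissible monomials span $\Wt(\Lambda)$, and then produce equally many independent linear functionals on $W(\Lambda)$.

\section{Correlation functions}\label{sec:corr}
\subsection{}
Let $\xi$ be a linear functional on $\Wt_{\beta,d}$, extended by zero to $\Wt(\Lambda)$. Choose colours $i_1,\ldots,i_N$ with $\sum\alpha_{i_s}=\beta$, and give the variable $z_s$ the colour $i_s$. The commutator $[X_i(z),X_j(w)]$ is zero unless $|i-j|=1$, and in that case it is killed by $z-w$. Hence
\[ f_\xi=\prod_{s,s':\ i_{s'}=i_s+1}(z_s-z_{s'})\cdot\xi\bigl(X_{i_1}(z_1)\cdots X_{i_N}(z_N)v\bigr) \]
does not depend on the order of the currents. Any one of them may be placed next to $v$. So $f_\xi$ contains no negative powers, and it vanishes when $k+1$ variables of one colour coincide. Being homogeneous, $f_\xi$ is a polynomial. It is symmetric in the variables of each colour. As the $x_{\alpha_i}(m)$ generate $\nb$, we have $f_\xi\neq0$ if $\xi\neq0$.

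Let $R_\xi$ be the quotient of $f_\xi$ by the product of linear factors above. For a configuration $\m$ with $\beta(\m)=\beta$, let $R_\xi^\m(y_1,\ldots,y_M)$ be obtained from $R_\xi$ by setting $p(\pi)$ variables of colour $i(\pi)$ equal to $y_\pi$, for each $\pi$. Then
\begin{equation}\label{eq:expand}
\xi\bigl(X_{i(1)}(y_1)^{p(1)}\cdots X_{i(M)}(y_M)^{p(M)}v\bigr)
\end{equation}
is the expansion of $R^\m_\xi$ in the region $|y_1|>\cdots>|y_M|$. The same is true for every other ordering of the particles, in the corresponding region. Define
\[ G_\m=\prod_{\pi<\pi'}(y_\pi-y_{\pi'})^{A(\pi,\pi')}. \]
It is symmetric in the variables of each type.

\subsection{}
The charges of colour $i$ in $\m$ form a partition $\nu^{(i)}$. In this section we order configurations lexicographically by $(\nu^{(1)},\ldots,\nu^{(n)})$, the partitions themselves being compared lexicographically, largest part first. The following lemma is standard \cite{FS,G1,AKS}; we include the proof to show that it uses only \eqref{eq:rel}.

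\begin{lemma}\label{lem:gordon}
Let $\xi\neq0$, and let $\m$ be the greatest configuration with $R^\m_\xi\neq0$. Then $R^\m_\xi=G_\m H$, where $H$ is a polynomial, symmetric in the variables of each type.
\end{lemma}
\begin{proof}
Such an $\m$ exists, since taking all charges equal to $1$ gives $R_\xi$ itself. Consider two particles with variables $y,y'$ and charges $p\geq p'$.

Suppose that they have the same colour. Specialize $f_\xi$ as for $\m$, except that the variables $w_1,\ldots,w_{p'}$ of the second particle are left free. Setting $w_s=y$ produces either a greater configuration or a charge $k+1$. So the result vanishes at $w_s=y$. Differentiate this identity with respect to $y$ and use the symmetry of $f_\xi$. We find that the derivative in $w_s$ also vanishes at $w_s=y$. Thus $(w_s-y)^2$ is a factor for each $s$, and $(y-y')^{2p'}$ divides the numerator of $R_\xi^\m$.

Suppose that they have adjacent colours $i,j$. Let $X_i^-(y)=\sum_{m\geq0}x_{\alpha_i}(m)y^{-m-1}$, and let $Y$ be the current of $[x_{\alpha_i},x_{\alpha_j}]$. Then $[X_i^-(y),X_j(y')]=Y(y')/(y-y')$, and $Y$ commutes with $X_i$ and $X_j$. Since $X_i^-(y)v=0$, the vector $X_i^-(y)^lX_j(y')^{p'}v$ is zero for $l>p'$. For $l\leq p'$ it is a multiple of $(y-y')^{-l}Y(y')^lX_j(y')^{p'-l}v$. Hence $(y-y')^{p'}X_i(y)^pX_j(y')^{p'}v$ is a power series in $y,y'$. Placing these two particles last in \eqref{eq:expand}, we see that $R_\xi^\m$ has a pole of order at most $p'$ along $y=y'$.

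There are no other poles, so $R_\xi^\m/G_\m$ is a polynomial.
\end{proof}

\subsection{}
The highest weight enters through the next lemma.

\begin{lemma}\label{lem:initial}
In Lemma~\ref{lem:gordon}, choose particles of types $(a,p_a),\ldots,(b,p_b)$, one for each colour from $a$ to $b$. The total degree of any monomial of $H$ in their variables is at least
\[ p_a-k+(k_a+\cdots+k_b)-\sum_{i=a}^{b-1}(p_i-p_{i+1})_+. \]
\end{lemma}
\begin{proof}
Call the chosen variables $w_a,\ldots,w_b$, and place these particles last in \eqref{eq:expand}. Put $\alpha=\alpha_a+\cdots+\alpha_b$ and $\beta'=\sum_{i=a}^b p_i\alpha_i$, so that $(\beta',\alpha)=p_a+p_b$. A term of total degree $j$ in $X_a(w_a)^{p_a}\cdots X_b(w_b)^{p_b}v$ lies in $\Wt_{\beta',\,j+\sum p_i}$. By Lemma~\ref{lem:weights}, it vanishes unless
\[ j\geq p_a+p_b-\sum_{i=a}^bp_i+(\lambda,\alpha)-k. \]
So every term in the expansion of $R_\xi^\m$ has at least this degree in the $w_i$.

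Expand $G_\m^{-1}$ in the same region. The factors involving two chosen variables have total degree $\sum_{i=a}^{b-1}\min(p_i,p_{i+1})$. The other factors contain only non-negative powers of the $w_i$. Add the two bounds and use $p_i-\min(p_i,p_{i+1})=(p_i-p_{i+1})_+$.
\end{proof}

\begin{proposition}\label{prop:span}
The vectors $\mon(\m,\rho)v$, with $(\m,\rho)$ $\Lambda$-admissible, span $\Wt(\Lambda)$.
\end{proposition}
\begin{proof}
Let $\xi\neq0$ be a functional on $\Wt_{\beta,d}$, and take $\m$ and $H$ as in Lemma~\ref{lem:gordon}. Let $y^\rho$ be the lexicographically greatest monomial of $H$, where $y_1>\cdots>y_M$. By the symmetry of $H$, the sequence $\rho$ is a rigging. Applying Lemma~\ref{lem:initial} to particles of least rigging in their types shows that $(\m,\rho)$ is admissible.

The greatest monomial in the expansion of $G_\m$ is $y^\sigma$. So the coefficient of $y^{\sigma+\rho}$ in \eqref{eq:expand} is nonzero. This coefficient is $\xi(\mon(\m,\rho)v)$. Thus no nonzero functional kills all the admissible vectors.
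\end{proof}

\section{Rowsort fibres and highest weight vectors}\label{sec:rsort}
\subsection{}
We recall the Frenkel--Kac construction \cite{FK}. Let $\h^-=t^{-1}\h[t^{-1}]$ and $V=S(\h^-)\otimes\C[\Z^{n+1}]$, and write $|\mu\rangle$ for the basis vector of $\mu\in\Z^{n+1}$. Then $V$ is a direct sum of level one standard modules. With suitably signed root vectors, the current of a root $\alpha$ acts by
\begin{equation}\label{eq:FK}
E^-_\alpha(z)E^+_\alpha(z)\,\tau_\alpha\,z^{\alpha(0)},\qquad E_\alpha^\pm(z)=\exp\Bigl(\mp\sum_{j>0}\frac{\alpha(\pm j)}{j}z^{\mp j}\Bigr),
\end{equation}
where $\tau_\gamma|\mu\rangle=\pm|\mu+\gamma\rangle$ for $\gamma\in Q$. It follows that $X_i(z)^2=0$ on $V$, and that
\begin{multline}\label{eq:product}
X_{i_1}(z_1)\cdots X_{i_N}(z_N)|\mu\rangle\\=\pm\prod_{s<s'}(z_s-z_{s'})^{(\alpha_{i_s},\alpha_{i_{s'}})}\prod_sz_s^{(\alpha_{i_s},\mu)}\prod_sE^-_{\alpha_{i_s}}(z_s)\,\bigl|\mu+\textstyle\sum_s\alpha_{i_s}\bigr\rangle.
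\end{multline}
The vectors $|\mu\rangle$ with $\mu\in\{0,1\}^{n+1}$ are killed by $t\g[t]$, and span a copy of the $\g$-module $\bigwedge\C^{n+1}$. Therefore the level $k$ module $V^{\otimes k}$ contains a copy of
\[ \bigl(\textstyle\bigwedge\C^{n+1}\bigr)^{\otimes k}\cong\bigwedge(\C^{n+1}\otimes\C^k) \]
which is killed by $t\g[t]$.

\subsection{}
Let $(\varepsilon_i)$ and $(e_s)$ be the standard bases of $\C^{n+1}$ and $\C^k$. For a filling $G$, with entry $G(j,i)$ in row $j$ and column $i$, put
\[ u_G=\bigwedge_{(j,i)}\varepsilon_i\otimes e_{G(j,i)}, \]
the cells being taken in a fixed order. This is zero if a column of $G$ has a repeated entry. Otherwise it is $\pm u_F$, where $F\in\csf$ is obtained by sorting the columns of $G$. Up to a nonzero scalar,
\begin{equation}\label{eq:uF}
u_F=|\mu_1(F)\rangle\otimes\cdots\otimes|\mu_k(F)\rangle,\qquad\mu_s(F)=\sum_{i:\,s\in F_i}\epsilon_i.
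\end{equation}
Write $F\prec T$ if $F\neq T$ and, at the first column $i$ where they differ, $c_i^F\leq c_i^T$ pointwise.

\begin{lemma}\label{lem:vT}
For $T\in\ssyt$, let
\[ v_T=\sum_{G:\ \rsort(G)=T}u_G, \]
the sum being over all fillings. Then $v_T$ is $u_T$ plus a linear combination of the $u_F$ with $F\prec T$. It generates a copy of $L(\Lambda)$ in $V^{\otimes k}$, of which it is a highest weight vector.
\end{lemma}
\begin{proof}
Let $G\neq T$ occur in the sum with $u_G\neq0$, and let $i$ be the first column in which $G$ and $T$ differ. In each row $j$, the entries of $G$ and of $T$ in the columns $\geq i$ form the same multiset, whose least element is $T(j,i)$. So $G(j,i)\geq T(j,i)$ for all $j$, strictly for some $j$. Sorting the columns of $G$ therefore gives some $F\prec T$.

Next, let $g_j=\sum_sg_{js}e_s$, with indeterminate coefficients $g_{js}$. The vector $\bigwedge_{(j,i)}\varepsilon_i\otimes g_j$ has weight $\lambda$. It is killed by $x_{\alpha_i}$, which replaces a factor $\varepsilon_{i+1}\otimes g_j$ by the factor $\varepsilon_i\otimes g_j$ that is already present. The coefficient of $\prod_{(j,i)}g_{j,T(j,i)}$ in this vector is $v_T$. Hence $v_T$ is a nonzero vector of weight $\lambda$ killed by $\n+t\g[t]$, in an integrable module of level $k$.
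\end{proof}

\section{Completing the proof of Theorem~\ref{thm:main}}\label{sec:complete}
\subsection{}
For a configuration $\m$, let $N_{ip}(\m)=\sum_{p'}\min(p,p')\,m_{ip'}$. These numbers determine $\m$. We now use a second total order: $\m'\lhd\m$ if the sequence
\[ (N_{11},\ldots,N_{1k},N_{21},\ldots,N_{2k},\ldots,N_{nk}) \]
is lexicographically smaller for $\m'$ than for $\m$. For a rigging $\rho$ of $\m$, let $S_\rho$ be the sum of the distinct monomials obtained from $y^\rho$ by permuting the variables within types. Functionals on $W(\Lambda)$ are pulled back to $\Wt(\Lambda)$, so that section~\ref{sec:corr} applies to them.

\begin{proposition}\label{prop:dual}
Let $(\m,\rho)$ be $\Lambda$-admissible, $\beta=\beta(\m)$ and $d=B(\m)+|\rho|$. There is a functional $\xi$ on $W_{\beta,d}$ such that $R_\xi^\m=G_\m S_\rho$, and $R_\xi^{\m'}=0$ for all $\m'\lhd\m$ with $\beta(\m')=\beta$.
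\end{proposition}
\begin{proof}
By Proposition~\ref{prop:proj}, there is $T\in\ssyt$ with $\rho_\pi\geq\gap_{i(\pi)p(\pi)}(T)$ for all $\pi$. Identify $v_\Lambda$ with $v_T$. For $s\in[k]$, put
\[ \eta_s=\mu_s(T)+\sum_i\sum_{p\geq s}m_{ip}\,\alpha_i. \]
Let $\xi$ be the projection of $V^{\otimes k}$ onto $S(\h^-)^{\otimes k}\otimes|\eta_1\rangle\otimes\cdots\otimes|\eta_k\rangle$, followed by a functional $\theta$ on $S(\h^-)^{\otimes k}$ to be chosen below.

We compute \eqref{eq:expand} for a configuration $\m'$. On $V^{\otimes k}$ we have $X_i=\sum_sX_i^{(s)}$, where the superscript indicates the tensor factor. Since each $X_i^{(s)}(y)$ has square zero,
\begin{equation}\label{eq:power}
X_i(y)^p=p!\sum_{J\subset[k],\ |J|=p}\ \prod_{s\in J}X_i^{(s)}(y).
\end{equation}
So a term of \eqref{eq:expand} is specified by a summand $u_F$ of $v_T$, together with a set $J_\pi$ of size $p(\pi)$ for each particle $\pi$ of $\m'$. It survives the projection only if
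\[ \mu_s(F)+\sum_{\pi:\,s\in J_\pi}\alpha_{i(\pi)}=\eta_s\quad\text{for all }s. \]
Pair this with $\epsilon_1+\cdots+\epsilon_i$ and sum over $s\leq p$. As $|J_\pi\cap[p]|\leq\min(p,p(\pi))$, we get
\begin{equation}\label{eq:key}
N_{ip}(\m')\ \geq\sum_{\pi:\,i(\pi)=i}|J_\pi\cap[p]|\ =\ N_{ip}(\m)+\sum_{j\leq i}\bigl(c_j^T(p)-c_j^F(p)\bigr).
\end{equation}
If $F\prec T$, then \eqref{eq:key}, applied to the colours up to the first differing column, forces $\m\lhd\m'$. If $F=T$, it forces $\m\lhd\m'$ or $\m=\m'$. By Lemma~\ref{lem:vT} there are no other cases. Thus no term survives when $\m'\lhd\m$.

When $\m'=\m$, we must have $F=T$, and equality in \eqref{eq:key} gives $J_\pi=[p(\pi)]$ for all $\pi$. So exactly one term survives. In it, two particles share $\min(p(\pi),p(\pi'))$ tensor factors. Moreover $\sum_{s\leq p}(\alpha_i,\mu_s(T))=\gap_{ip}(T)$. By \eqref{eq:product}, this term is a nonzero constant times
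\[ G_\m\cdot\prod_\pi y_\pi^{\gap_{i(\pi)p(\pi)}(T)}\cdot\theta\Bigl(\exp\sum_{i,s}\sum_{j>0}\frac{\alpha_i^{(s)}(-j)}{j}\,P_{isj}\Bigr), \]
where $P_{isj}$ is the sum of $y_\pi^j$ over the particles of colour $i$ and charge at least $s$.

The elements $\alpha_i^{(s)}(-j)$ are algebraically independent. So $\theta$ can be chosen to make the last factor any given polynomial in the $P_{isj}$. The differences $P_{isj}-P_{i,s+1,j}$ (with $P_{i,k+1,j}=0$) are the power sums of the variables of type $(i,s)$. Hence that factor can be any polynomial symmetric within types. By the choice of $T$, we can therefore make the whole term equal to $G_\m S_\rho$. Finally, restrict $\xi$ to $W_{\beta,d}$. This extracts one homogeneous component from each series \eqref{eq:expand}, and for $\m$ it is the component containing $G_\m S_\rho$.
\end{proof}

\subsection{}
Fix $\beta$ and $d$, and let $K$ be the number of admissible pairs of this weight and depth. The $K$ functionals of Proposition~\ref{prop:dual} are linearly independent. Indeed, suppose there is a nontrivial relation, and let $\m$ be the $\lhd$-least configuration occurring in it. The map $\xi\mapsto R_\xi^\m$ kills the functionals attached to the other configurations in the relation. It leaves a nontrivial relation among the $G_\m S_\rho$, which is impossible.

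Combining this with Proposition~\ref{prop:span},
\[ K\leq\dim W_{\beta,d}\leq\dim\Wt_{\beta,d}\leq K. \]
Both parts of Theorem~\ref{thm:main} follow.\qed

\section{Standard modules and limit constructions}\label{sec:limit}
\subsection{}
Realize $L(\Lambda)$ inside $V^{\otimes k}$ by Lemma~\ref{lem:vT}. From now on, $\tau_\gamma$ denotes the $k$th tensor power of the operator in \eqref{eq:FK}, and $E^\pm_\alpha$ refers to the action of $\widehat{\g}$ on $V^{\otimes k}$. Taking $p=k$ in \eqref{eq:power} gives
\begin{equation}\label{eq:top}
X_i(z)^k=k!\,E^-_{\alpha_i}(z)E^+_{\alpha_i}(z)\,\tau_{\alpha_i}z^{\alpha_i(0)},
\end{equation}
and likewise for $-\alpha_i$. So every $\tau_\gamma$ preserves $L(\Lambda)$. It commutes with $h(j)$ for $h\in\h$ and $j\neq0$, and conjugates $x_\alpha(m)$ to $\pm x_\alpha(m-(\gamma,\alpha))$. It adds $k\gamma$ to the weight $\mu$ of a vector of depth $d$, and preserves $d-(\mu,\mu)/2k$.

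The following description of $L(\Lambda)$ goes back to \cite{FS}. Let $\zeta$ be the sum of the positive roots.

\begin{lemma}\label{lem:union}
The subspaces $\tau_{-N\zeta}W(\Lambda)$, $N\geq1$, form an increasing chain with union $L(\Lambda)$.
\end{lemma}
\begin{proof}
The vector $v_N=\tau_{-N\zeta}v_\Lambda$ is extremal, and $\tau_{-N\zeta}W(\Lambda)=U(\nb)v_N$. The corresponding translations in the affine Weyl group are the powers of a single translation, and their lengths add. That translation has infinite order, so its reduced words contain every simple reflection. Thus the powers form an increasing, cofinal sequence in the Bruhat order. Consequently the Demazure modules generated by the $v_N$ increase, and exhaust $L(\Lambda)$. Now $v_N$ is killed by $t\h[t]$ and by $x_{-\alpha}(m)$ for $\alpha>0$, $m\geq1$. So its Demazure module is $U(\n[t])v_N$, which lies in $U(\nb)v_N$. The lemma follows.
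\end{proof}

\subsection{}
Call $\m$ {\em reduced} if $m_{ik}=0$ for all $i$. For $T\in\ssyt$ and any $\m$, put
\[ \Delta_T(\m)=B(\m)+\sum_{i,p}\gap_{ip}(T)\,m_{ip}-\frac{(\lambda,\beta(\m))}{k}-\frac{(\beta(\m),\beta(\m))}{2k}. \]
Since $\gap_{ik}(T)=k_i$, this does not depend on the $m_{ik}$. Explicitly,
\[ \Delta_T(\m)=\frac12\sum_{\substack{i,j\\p,p'<k}}(\alpha_i,\alpha_j)\Bigl(\min(p,p')-\frac{pp'}{k}\Bigr)m_{ip}m_{jp'}+\sum_{\substack{i\\p<k}}\Bigl(\gap_{ip}(T)-\frac{pk_i}{k}\Bigr)m_{ip}. \]

\begin{thm}\label{thm:limit}
Let $\Lambda$ be any dominant integral weight of level $k\geq1$.
\begin{enumerate}
\item For $\mu\in\lambda+Q$, let $L(\Lambda)_{\mu,d}$ be the component of weight $\mu$ and depth $d$. Then
\[ \sum_d\dim L(\Lambda)_{\mu,d}\,q^d=\frac{q^{((\mu,\mu)-(\lambda,\lambda))/2k}}{(q)_\infty^n}\sum_{T\in\ssyt}\ \sum_{\m}\frac{q^{\Delta_T(\m)}}{\prod_{i,\,p<k}(q)_{m_{ip}-\chi_{ip}(T)}}, \]
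where $\m$ runs over the reduced configurations with $\lambda+\beta(\m)\equiv\mu\pmod{kQ}$.
\item The vectors $\tau_\gamma\,h\;\mon(\m,\rho)\,v_\Lambda$ form a basis of $L(\Lambda)$. Here $\gamma\in Q$, $h$ runs over the monomials in the $\alpha_i(-j)$ with $j>0$, and $(\m,\rho)$ runs over the $\Lambda$-admissible pairs with $\m$ reduced.
\end{enumerate}
\end{thm}
\begin{proof}
The weight $\mu$ part of $\tau_{-N\zeta}W(\Lambda)$ is the image of the weight $\mu+kN\zeta$ part of $W(\Lambda)$. In Corollary~\ref{cor:char}, a configuration of this weight is determined by its entries with $p<k$, which must satisfy the congruence in (1). For fixed values of these entries, each $m_{ik}$ increases to infinity with $N$, and $1/(q)_{m_{ik}}$ increases coefficientwise to $1/(q)_\infty$. After applying $\tau_{-N\zeta}$, the exponent of $q$ in the numerator is $\Delta_T(\m)+((\mu,\mu)-(\lambda,\lambda))/2k$, for every $N$. All terms have non-negative coefficients, so we may take the limit termwise. Lemma~\ref{lem:union} gives (1).

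By the bijection with overlaid tableaux, the formula in (1) also enumerates the family in (2) by weight and depth. It is therefore enough to show that its span $L'$ is $L(\Lambda)$. The space $L'$ is stable under $\h^-$ and the $\tau_\gamma$. By Lemma~\ref{lem:union}, we need only show that $W_{\beta,d}\subset L'$, which we do by induction on the height of $\beta$.

Reorder the types so that those of charge $k$ come first; this does not change the monomials of reduced configurations. By Theorem~\ref{thm:main}, the space $W_{\beta,d}$ is spanned by vectors of the family and vectors $X_{ik}[s]w$, where $w\in W(\Lambda)$ has weight $\lambda+\beta-k\alpha_i$. The space $W(\Lambda)$ is stable under $\h[t]$. So by \eqref{eq:top}, the vector $X_{ik}[s]w$ lies in $\tau_{\alpha_i}U(\h^-)\sum_{d'}W_{\beta-k\alpha_i,d'}$. By induction it lies in $L'$.
\end{proof}

For $k=1$ there is one tableau and one reduced configuration. Part (1) is then the classical character formula at level one, which is the limit computed in \cite{BRV} for $\Lambda=\Lambda_0$.

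\begin{example}
The first non-rectangular case is $n=2$, $\Lambda=\Lambda_1+\Lambda_2$. There are two tableaux. Taking $\mu=\lambda$ and writing $a=m_{11}$, $b=m_{21}$, we obtain
\begin{align*}
\sum_d\dim L(\Lambda)_{\lambda,d}\,q^d&=\frac1{(q)_\infty^2}\sum_{a,b\ \mathrm{even}}q^{(a^2-ab+b^2-a-b)/2}\left(\frac{q^b}{(q)_a(q)_b}+\frac{q^a}{(q)_a(q)_{b-1}}\right)\\
&=1+4q+13q^2+36q^3+\cdots.
\end{align*}
\end{example}

\end{document}
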